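\documentclass[12pt,a4paper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[square]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{font=\upshape}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\quoted}{\renewcommand{\qedsymbol}{$\square$}}
\newcommand{\bypoints}{\renewcommand{\qedsymbol}{$\lozenge$}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{numpar}[thm]{\P}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
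\newcommand{\Arr}{[\mathbf{2},\mathbf{sSet}]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\colim}{colim}

\title{Localisations of presheaf type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Low proved that weak homotopy equivalences of simplicial sheaves are classified by a presheaf topos. We extend this theorem to left Bousfield localisations, and determine exactly when it holds in two families: a right proper localisation has the property if and only if it is a nullification at finite complexes, and a localisation at double suspensions of maps between connected finite complexes has it if and only if the maps satisfy an explicit condition on homology. As a corollary, these model structures have generating trivial cofibrations between finite simplicial sets. The theorem fails for every non-zero homology theory and for the Joyal model structure.
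\end{abstract}

\section*{Introduction}

By a theorem of \citet{JW}, every contractible simplicial set is a filtered colimit of finite contractible ones. The relative version came thirty years later, when \citet{RR}, and by another method \citet{BS}, showed that every weak homotopy equivalence is a filtered colimit of weak homotopy equivalences between finite simplicial sets. \citet{Low} drew the logical consequence: if $\cK$ is the category of these finite equivalences, then the presheaf topos $[\cK,\Set]$ classifies weak equivalences of simplicial objects in Grothendieck toposes. In other words, their theory is of presheaf type.

Homotopy theory also uses coarser notions of equivalence, such as Postnikov, rational, periodic and homological ones, and one would like to know which of them behave in this way. The general theorems of Raptis--Rosick\'y and Barnea--Schlank assume generating trivial cofibrations between finitely presentable objects. For a Bousfield localisation that assumption turns out to be equivalent to the conclusion, and the usual cardinality argument does not supply it, even when a single map of finite complexes is inverted. The closest earlier result known to us concerns Postnikov truncations: \citet[\S3]{CR} describe the maps right orthogonal to their equivalences by one finite lifting condition, and raise the question for other nullifications.

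We answer the question above for the two classical families of unstable localisations, and show by examples what goes wrong outside them. The sections are arranged as follows:
\begin{itemize}
\item In \S1, we define localisations of presheaf type by several equivalent conditions, one of which refers only to homotopy types.

\item In \S2, we prove that a right proper localisation is of presheaf type if and only if it is the nullification at a set of finite complexes (Theorem~\ref{thm:null}).

\item In \S3, we consider a set $S$ of pointed maps between connected finite complexes. We prove that, for $k\ge2$, the localisation at $\Sigma^kS$ is of presheaf type if and only if the following holds for all $p$ and $n$: if all maps in $S$ induce isomorphisms on $H_{\le n}(-;\ZZ/p)$, then they do so on $H_{\le n}(-;\ZZ_{(p)})$ (Theorem~\ref{thm:susp}).

\item In \S4, we show that a localisation $L$ is of presheaf type precisely when the $L$-equivalences of simplicial sheaves are classified by a presheaf topos, and we identify that topos (Theorem~\ref{thm:topos}). Low's theorem is the case in which nothing is inverted.

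\item In \S5, we show that no non-zero homology theory is of presheaf type, that inverting finite maps is not enough even in the right proper case, and that the Joyal model structure has no set of generating trivial cofibrations between finite simplicial sets.
\end{itemize}
We use the language of $\infty$-categories from \citep{HTT}. Quoted theorems are closed with $\square$, and arguments that pass through the points of a topos with $\lozenge$.

We do not obtain an explicit criterion for an arbitrary localisation. In particular, the criterion of \S3 is necessary for every localisation and is not sufficient for $k=0$, but we do not know whether it is sufficient for $k=1$.

\section{Finite approximation}

\begin{numpar}
A \textbf{localisation} $L$ is a left Bousfield localisation of the Kan--Quillen model structure at a set of maps. We use the same letter for the reflection of the $\infty$-category $\cS$ of spaces onto the local spaces. Limits, colimits and fibres of spaces are taken in $\cS$, and those of simplicial sets are strict. Recall that strict filtered colimits are homotopy colimits.

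A space is \textbf{finite} if it has the homotopy type of a finite simplicial set, and a map or diagram is finite if all its spaces are. An object of $\Arr$ is \textbf{strictly finite} if it is a morphism between finite simplicial sets. We call $L$ \textbf{finitely defined} if it is the localisation at a set of finite maps. In that case local spaces are closed under filtered colimits, so $L:\cS\to\cS$ preserves them. A space $X$ is \textbf{acyclic} if $LX$ is contractible.

We write $\cW$ for the class of $L$-equivalences, also regarded as a full subcategory of $\Arr$; $\cW_0$ for the class of finite $L$-equivalences; and $\cA$ for the class of finite acyclic spaces.
\end{numpar}

Let $I$ be a finite poset and let $\cV$ be a class of finite objects of $\cS^I$ that is closed under equivalence. We write $\Ind\cV$ for the class of filtered colimits of members of $\cV$.

\begin{lem}\label{lem:ind}
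\leavevmode
\begin{enumerate}[(i)]
\item $X$ is in $\Ind\cV$ if and only if every morphism from a finite object to $X$ factors through a member of $\cV$. In particular, $\Ind\cV$ is closed under filtered colimits.
\item If $J$ is a finite poset, then every diagram $J\to\Ind\cV$ is a filtered colimit of diagrams $J\to\cV$.
\item If $\cV$ is closed under finite colimits, then $\Ind\cV$ is closed under all colimits.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Finite objects are compact, which gives necessity. The finite objects over $X$ form a filtered $\infty$-category with colimit $X$, and a full subcategory that receives a morphism from every object is filtered and cofinal.

(ii). Apply (i) in $\cS^{I\times J}$. Given $A\to X$ with $A$ finite, construct $A\to V\to X$ by induction on $j\in J$, factoring the morphism
\[
A_j\sqcup_{\colim_{i<j}A_i}\colim_{i<j}V_i\longrightarrow X_j
\]
through some $V_j\in\cV$.

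(iii). By (ii), $\Ind\cV$ is closed under pushouts. It contains the initial object and is closed under filtered colimits.
\end{proof}

\begin{lem}\label{lem:strict}
Let $\cV$ be a class of finite maps that is closed under equivalence. A morphism $f$ of simplicial sets is in $\Ind\cV$ if and only if it is a filtered colimit in $\Arr$ of strictly finite members of $\cV$.
\end{lem}
\begin{proof}
Sufficiency is clear. For necessity it is enough, by cofinality as above, to factor any morphism $a\to f$ with $a$ strictly finite through a strictly finite member of $\cV$.

Give $\Arr$ the projective model structure. Using two mapping cylinders, any morphism between strictly finite objects factors, through a strictly finite object, as a cofibration followed by a weak equivalence. In particular there is a strictly finite cofibrant replacement $a'\to a$. In the homotopy category, $a'\to f$ factors through a strictly finite $v\in\cV$. The fibrant replacement of $v$ obtained by filling horns is a filtered union of strictly finite objects equivalent to $v$. So, after changing $v$, we may assume that $a'\to v$ is a morphism of $\Arr$, and indeed a cofibration.

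The morphism $a'\to\Ex^\infty f$ has fibrant codomain and extends over $v$ in the homotopy category, so it extends strictly \citep[Proposition A.2.3.1]{HTT}. The extension lands in some $\Ex^mf$. Its adjoint $\sd^mv\to f$ extends the composite $\sd^ma'\to a'\to a\to f$. Hence $a\to f$ factors through the strictly finite object
\[
a\sqcup_{\sd^ma'}\sd^mv.
\]
This is equivalent to $v$, because $\sd^ma'\to\sd^mv$ is a monomorphism and $\sd^ma'\to a$ and $\sd^mv\to v$ are weak equivalences.
\end{proof}

\begin{lem}\label{lem:fp}
Let $\mathcal{U}$ be a full subcategory of $\Arr$ that contains the trivial Kan fibrations and is closed under filtered colimits. Then every finitely presentable object of $\mathcal{U}$ is strictly finite.
\end{lem}
\begin{proof}
Let $f:X\to Y$ be such an object, and write $X$ and $Y$ as the unions of their finite simplicial subsets $X_i$ and $Y_j$. The morphism $f\to\id_Y$ factors through some $\id_{Y_j}$, so $Y=Y_j$.

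Let $X^+$ be the partial map classifier of $X$, whose $n$-simplices are the maps from simplicial subsets of $\Delta^n$ to $X$. Then $X^+\to\Delta^0$ is a trivial Kan fibration, $X^+=\bigcup_iX_i^+$, and $X\cap X_i^+=X_i$. The morphism $f\to(X^+\to\Delta^0)$ factors through some $X_i^+\to\Delta^0$, so $X=X_i$.
\end{proof}

\begin{prop}\label{prop:tfae}
For a localisation $L$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cW$ is a finitely accessible category.
\item Every $L$-equivalence is a filtered colimit in $\Arr$ of strictly finite $L$-equivalences.
\item $\cW=\Ind\cW_0$.
\item The strictly finite trivial cofibrations of the localised model structure generate all its trivial cofibrations.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\cW$ is closed under filtered colimits, (i) $\Leftrightarrow$ (ii) follows from Lemma~\ref{lem:fp}, and (ii) $\Leftrightarrow$ (iii) from Lemma~\ref{lem:strict}. The implication (iv) $\Rightarrow$ (ii) is a case of Corollary 5.2 in \citep{RR}.

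Assume (ii). A square from $\partial\Delta^n\hookrightarrow\Delta^n$ to an $L$-equivalence factors through a strictly finite $L$-equivalence, and by taking mapping cylinders we can make the latter a monomorphism. By Smith's lemma \citep[Lemma 1.8]{Beke00}, a set of trivial cofibrations through which all such squares factor is a generating set.
\end{proof}

\begin{dfn}
A localisation is \textbf{of presheaf type} if it satisfies the conditions of Proposition~\ref{prop:tfae}. The name will be justified by Theorem~\ref{thm:topos}.
\end{dfn}

\begin{cor}\label{cor:JW}
If $L$ is of presheaf type, then $L$ is finitely defined and every acyclic space is in $\Ind\cA$.
\end{cor}
\begin{proof}
By (iii), $L$ is the localisation at $\cW_0$. If $X$ is acyclic and non-empty, write a point $*\to X$ as a filtered colimit of finite $L$-equivalences. Their cofibres are finite and acyclic, and have colimit $X$.
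\end{proof}

\section{Nullifications}

The \textbf{nullification} at a set of spaces $A$ is the localisation at the maps $A\to*$. These are precisely the localisations whose model structure is right proper; see \citep{BD} or \citep[\S6.1]{Cis}. We begin with two closure properties of $\Ind\cA$ that hold for any localisation.

\begin{lem}\label{lem:colim}
Let $I$ be a small $\infty$-category whose classifying space is in $\Ind\cA$. Then the colimit of any diagram $F:I\to\Ind\cA$ is in $\Ind\cA$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:strict} to $\emptyset\to I$ and the maps $\emptyset\to A$ with $A\in\cA$. This exhibits the simplicial set $I$ as a filtered colimit of finite acyclic simplicial sets $K_\alpha$. Let $E\to I$ be the left fibration classified by $F$. Then $E$ is the filtered colimit of the $E\times_IK_\alpha$, and these simplicial sets have the homotopy types of the colimits of $F$ and of its restrictions to the $K_\alpha$ \citep[Corollary 3.3.4.6]{HTT}. So it suffices to treat a diagram indexed by a finite acyclic simplicial set.

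A finite simplicial set receives a cofinal map from the nerve of a finite poset $J$ \citep[Variants 4.2.3.15 and 4.2.3.16]{HTT}, and cofinal maps are weak homotopy equivalences. We may therefore assume that $F$ is indexed by a finite poset $J$ with acyclic nerve and, by Lemma~\ref{lem:ind}(ii), that it takes values in $\cA$. Then $\colim F$ is finite, and $\colim F\to\colim_J*\simeq|J|$ is an $L$-equivalence. Thus $\colim F\in\cA$.
\end{proof}

The next argument is modelled on the treatment of fibres in the theory of closed classes \citep{DF,Cha}.

\begin{lem}\label{lem:fibres}
The class $\cN$ of maps all of whose fibres are in $\Ind\cA$ contains the equivalences and is closed under composition, colimits in $\cS^{\mathbf 2}$, and cobase change.
\end{lem}
\begin{proof}
Given $X\to Y\to Z$, the fibre $X_z$ is the colimit of the fibres $X_y$ over $y\in Y_z$. So Lemma~\ref{lem:colim} gives closure under composition.

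Let $X\to Y$ be the colimit of a diagram of maps $f_j:X_j\to Y_j$ in $\cN$, indexed by $J$. Colimits of spaces are universal and $\cN$ is stable under base change, so after pulling back to a point of $Y$ we may assume that $Y$ is contractible. Let $I\to J$ be the left fibration classified by $j\mapsto Y_j$. The classifying space of $I$ is $Y$. The fibres of the $f_j$ form a diagram $I\to\Ind\cA$, whose colimit is
\[
\colim_{j\in J}\,\colim_{y\in Y_j}\,(X_j)_y\simeq\colim_{j\in J}X_j\simeq X.
\]
Hence $X\in\Ind\cA$ by Lemma~\ref{lem:colim}.

Finally, the cobase change of $f:X\to Y$ along $X\to X'$ is the colimit of $\id_{X'}\leftarrow\id_X\to f$.
\end{proof}

\begin{prop}\label{prop:fibres}
If $L$ is the nullification at a set of finite spaces, then every fibre of $X\to LX$ is in $\Ind\cA$. In particular, every acyclic space is in $\Ind\cA$.
\end{prop}
\begin{proof}
The smallest class with the closure properties of Lemma~\ref{lem:fibres} that contains the defining maps $A\to*$ is the left class of a factorisation system \citep[Proposition 5.5.5.7]{HTT}. The resulting factorisation of $X\to*$ is $X\to LX\to*$. Since the defining maps are in $\cN$, so is $X\to LX$.
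\end{proof}

\begin{thm}\label{thm:null}
A nullification is of presheaf type if and only if it is the nullification at some set of finite spaces.
\end{thm}
\begin{proof}
If the nullification $L$ is of presheaf type, then its defining spaces are in $\Ind\cA$ by Corollary~\ref{cor:JW}. So $L$ is also the nullification at $\cA$.

Conversely, let $L$ be the nullification at a set of finite spaces, let $f:X\to Y$ be an $L$-equivalence, and put $Z=LY$. Both $Y\to Z$ and $X\to Z$ are localisation maps, so their fibres $Y_z$ and $X_z$ are in $\Ind\cA$ by Proposition~\ref{prop:fibres}. By Lemma~\ref{lem:ind}(ii), each $f_z:X_z\to Y_z$ is a filtered colimit of maps between finite acyclic spaces. Such maps are $L$-equivalences, so $f_z\in\Ind\cW_0$. Now $f\simeq\colim_{z\in Z}f_z$, and $\cW_0$ is closed under finite colimits. Hence $f\in\Ind\cW_0$ by Lemma~\ref{lem:ind}(iii).
\end{proof}

\begin{remark}
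The empty set of spaces gives the theorem of Raptis--Rosick\'y and Barnea--Schlank on simplicial sets. Spheres give the Postnikov truncations, and finite suspensions of type $n+1$ give the periodisation functors of \citet{Bou}. The proof also shows that a map is right orthogonal to all $L$-equivalences as soon as it is right orthogonal to the maps between finite acyclic spaces; compare \citep[\S3]{CR}.
\end{remark}

\section{Double suspensions}

\begin{dfn}
A set $T$ of maps satisfies the \textbf{Bockstein condition} if the following holds for every prime $p$ and every $n\ge0$:
\begin{itemize}
\item If all maps in $T$ induce isomorphisms on $H_j(-;\ZZ/p)$ for $j\le n$, then they all induce isomorphisms on $H_j(-;\ZZ_{(p)})$ for $j\le n$.
\end{itemize}
\end{dfn}

\begin{remark}\label{rem:bock}
The space $K(M,n)$ is local for $T$ if and only if all maps in $T$ induce isomorphisms on $H^j(-;M)$ for $j\le n$. So the condition says that $K(\ZZ/p^\infty,n)$ is local whenever $K(\ZZ/p,n)$ is, and it depends only on the localisation. For pointed maps, it holds for $T$ if and only if it holds for $\Sigma T$.
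\end{remark}

\begin{lem}\label{lem:EM}
Let $L$ be finitely defined, let $M$ be an abelian group, and suppose that $K(M,n)$ is local, where $n\ge1$.
\begin{enumerate}[(i)]
\item $K(M,m)$ is local for $m\le n$.
\item If $M$ has $p$-torsion, then $K(\ZZ/p,n)$ is local. If $M/p\ne0$, then $K(\ZZ/p,n-1)$ is local.
\item If $M\otimes\QQ\ne0$, then $K(\QQ,n)$ is local. If $M\otimes\ZZ/p^\infty\ne0$, then $K(\ZZ/p^\infty,n-1)$ is local.
\end{enumerate}
\end{lem}
\begin{proof}
Local spaces are closed under limits, retracts and filtered colimits. For (i), take loop spaces. For (ii), the fibre of multiplication by $p$ on $K(M,n)$ is $K(\ker p,n)\times K(M/p,n-1)$. For (iii), $K(M\otimes\QQ,n)$ and $K(M[1/p],n)$ are filtered colimits of copies of $K(M,n)$, and the fibre of $K(M,n)\to K(M[1/p],n)$ has $K(M\otimes\ZZ/p^\infty,n-1)$ as a factor.
\end{proof}

A \textbf{GEM} is a space of the form $\prod_{n\ge1}K(M_n,n)$ with each $M_n$ abelian. We need two facts about them.

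\begin{thm}[Bousfield, Dror Farjoun--Smith]\label{thm:GEM}
\leavevmode
\begin{enumerate}[(i)]
\item Every localisation of a GEM is a GEM.
\item Let $T$ be a set of pointed maps between connected spaces. If $X$ is acyclic for the localisation at $\Sigma T$, then the localisation of $X$ at $\Sigma^2T$ is a GEM.
\end{enumerate}
\end{thm}
\begin{proof}\quoted
See \citep{DS} and \citep[Ch.~4]{DF}, which build on \citep{Bou}. The set $T$ may be replaced by the wedge of its members.
\end{proof}

\begin{remark}\label{rem:GEM}
Suppose that $LX$ is a GEM. Its factors are local, and it is contractible if $X\to LX$ is null-homotopic. So $X$ is acyclic provided that $\tH^n(X;M)=0$ for every local $K(M,n)$ with $n\ge1$.
\end{remark}

\begin{prop}\label{prop:necessary}
Every localisation of presheaf type satisfies the Bockstein condition.
\end{prop}
\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$, suppose that $K(\ZZ/p,n)$ is local, and put $X=K(\ZZ/p^\infty,n)$. A finite acyclic space has no reduced mod $p$ homology in degrees $\le n$, and hence no reduced $p$-local homology in those degrees. By Corollary~\ref{cor:JW} the same holds for every acyclic space, so $X$ is not acyclic. By Theorem~\ref{thm:GEM}(i) and Remark~\ref{rem:GEM}, there is an essential map from $X$ to some local $K(M,m)$, and necessarily $m\ge n$.

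If $m=n$, then $M$ contains a non-zero quotient of $\ZZ/p^\infty$. This is a copy of $\ZZ/p^\infty$ and a direct summand, so $X$ is local.

Suppose that $m>n$. The reduced homology of $X$ is $p$-primary torsion, so $M$ is not uniquely $p$-divisible. Thus either $M\otimes\ZZ/p^\infty\ne0$ or $M$ has $p$-torsion. In the first case $X$ is local by Lemma~\ref{lem:EM}. In the second, $K(\ZZ/p,n+1)$ is local. The cofibre of a finite $L$-equivalence then has no reduced $p$-local homology in degrees $\le n+1$, so every finite $L$-equivalence is an isomorphism on $p$-local homology in degrees $\le n$. Since $L$ is finitely defined, $X$ is again local.
\end{proof}

We turn to the converse. Write $\cQ$ for the class of finite spaces whose unreduced suspension is $L$-acyclic, and $Q$ for the nullification at $\cQ$. The fibres of $\Map(\Sigma V,Z)\to Z\times Z$ are the spaces of maps from $V$ to the path spaces of $Z$, and $Z\to\Map(\Sigma V,Z)$ is the diagonal of $Z\to\Map(V,Z)$. So, for finite $V$, the following three conditions agree: $V\in\cQ$; the path spaces of $L$-local spaces are local for $V\to*$; and $Z\to\Map(V,Z)$ is a monomorphism (an inclusion of components) for every $L$-local $Z$.

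\begin{lem}\label{lem:epi}
Let $L$ be finitely defined and let $f:X\to Y$ be an $L$-equivalence. If the fibres of $f$ are $Q$-acyclic, then $f\in\Ind\cW_0$.
\end{lem}
\begin{proof}
Let $\cM$ be the class of finite maps $A\to B$ such that $\Map(B,Z)\to\Map(A,Z)$ is a monomorphism for every $L$-local $Z$. It is closed under finite colimits and under cobase change to finite spaces, and it contains $V\to*$ for $V\in\cQ$. The path spaces of $L$-local spaces are $Q$-local, so every finite $Q$-acyclic space is in $\cQ$. By Proposition~\ref{prop:fibres}, applied to $Q$, the fibres $X_y$ are in $\Ind\cQ$. Therefore
\[
f\simeq\colim_{y\in Y}\,(X_y\to*)\in\Ind\cM.
\]

By Lemma~\ref{lem:ind}(i), it remains to factor a morphism $a\to f$, where $a:A\to B$ is in $\cM$, through a member of $\cW_0$. Write $X$ as a filtered colimit of finite spaces $X_i$ under $A$. Then $LY\simeq LX\simeq\colim_iLX_i$ under $A$. Since $B$ is compact in $\cS_{A/}$, the map $B\to LY$ factors under $A$ through some $LX_i$. This means that $X_i\to LX_i$ extends along
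\[
a_i:X_i\longrightarrow X_i\sqcup_AB.
\]
For $L$-local $Z$, the map $\Map(a_i,Z)$ is thus surjective on components. It is also a monomorphism, because $a_i\in\cM$. So $a_i\in\cW_0$, and $a\to f$ factors through $a_i$.
\end{proof}

The next lemma is known; we follow the approach of \citet{CORS}.

\begin{lem}\label{lem:sep}
Let $T$ be a set of pointed maps between connected spaces. The fibres of a $\Sigma T$-equivalence are $T$-acyclic.
\end{lem}
\begin{proof}
A space is $\Sigma T$-local if and only if its path spaces are $T$-local. Let $U_\bullet\to U$ be the universal family of $T$-local spaces smaller than some cardinal. The path spaces of $U$ and $U_\bullet$ are unions of components of free or pointed mapping spaces with $T$-local target, so they are $T$-local. Hence a $\Sigma T$-equivalence $f:X\to Y$ is left orthogonal to $U_\bullet\to U$, and so to every map with $T$-local fibres.

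Fix $y\in Y$ and a $T$-local space $N$. Consider the family over $Y$ whose fibre at $y'$ is the space of maps to $N$ from the space of paths from $y$ to $y'$. Its sections over $Y$ form $N$, and its sections over $X$ form $\Map(X_y,N)$. These agree, so $X_y$ is $T$-acyclic.
\end{proof}

We now need a supply of members of $\cQ$.

\begin{lem}\label{lem:test}
Let $L$ be finitely defined and let $V$ be a connected finite pointed space. Suppose that some suspension of $V$ is acyclic, and that $\tH^m(\Sigma V;M)=0$ for every local $K(M,m)$. Then $V\in\cQ$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:EM}(i), the hypotheses pass to suspensions of $V$. So, by descending induction, we may assume that $\Sigma^2V$ is acyclic. By Theorem~\ref{thm:GEM}(ii) with $T=\{V\to*\}$, the nullification $G$ of $\Sigma V$ at $\Sigma^2V$ is a GEM. Hence $L\Sigma V\simeq LG$ is a GEM, and Remark~\ref{rem:GEM} applies.
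\end{proof}

\begin{lem}\label{lem:thick}
Let $C$ and $V$ be finite pointed spaces, and suppose that some suspension of $C$ is acyclic. If $\Sigma^\infty V$ is a retract of $\Sigma^\infty C$, or if $\tH_*(C;\QQ)\ne0$, then some suspension of $V$ is acyclic.
\end{lem}
\begin{proof}
Acyclic pointed spaces are closed under cofibres, suspensions and retracts. By the Freudenthal theorem, the finite spectra whose high suspensions come from finite acyclic spaces therefore form a thick subcategory. This settles the first case. For the second, a finite spectrum with non-zero rational homology generates all finite spectra as a thick subcategory, by the thick subcategory theorem.\footnote{See Theorem 7 in \citep{HS}, and \citep[\S9]{Bal} for the integral form.}
\end{proof}

\begin{thm}\label{thm:susp}
Let $S$ be a set of pointed maps between connected finite spaces and let $k\ge2$. The localisation at $\Sigma^kS$ is of presheaf type if and only if $S$ satisfies the Bockstein condition.
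\end{thm}
\begin{proof}
By Remark~\ref{rem:bock} we may assume that $k=2$. Necessity is Proposition~\ref{prop:necessary}, so assume the Bockstein condition and let $L$ be the localisation at $\Sigma^2S$. The letter $C$ will range over the cofibres of the maps in $S$. Each $\Sigma^2C$ is acyclic, so $\Sigma C\in\cQ$.

Let $e_p$ be the least $n$ such that $K(\ZZ/p,n)$ is not $L$-local, or $\infty$ if there is none, and define $e_0$ in the same way from $K(\QQ,n)$. The maps in $\Sigma^2S$ are between $2$-connected spaces, so $e_p\ge3$. The Bockstein condition gives $e_p\le e_0$.

\medskip\noindent
\emph{Step 1: if $e=e_p$ is finite, then $K(\ZZ/p,e-1)$ is not $Q$-local.}
We must find a member of $\cQ$ with non-zero reduced mod $p$ homology in some degree $\le e-1$. Some map in $S$ fails to be an isomorphism on $H_{e-2}(-;\ZZ/p)$, so its cofibre $C$ has non-zero reduced mod $p$ homology in degree $e-2$ or $e-1$. If it has any in a degree $\le e-2$, then $\Sigma C$ will do. We may therefore assume that the reduced mod $p$ homology of $C$ begins in degree $e-1\ge2$.

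We claim that there is a connected finite $V$ with an acyclic suspension whose reduced integral homology is $p$-primary torsion and begins in degree $e-1$. If $\tH_*(C;\QQ)\ne0$, then by Lemma~\ref{lem:thick} we can take the Moore space $M(\ZZ/p,e-1)$. Otherwise $\tH_*(C;\ZZ)$ is finite. Since $H_1(C;\ZZ_{(p)})=0$, we can attach $2$-cells and $3$-cells, as in the plus construction, to make $C$ simply connected without changing its $p$-local homology. Let $V$ be the $p$-localisation of the result. It is simply connected with finite reduced homology, hence finite. Moreover $\Sigma^\infty V$ is the $p$-primary summand of $\Sigma^\infty C$, so Lemma~\ref{lem:thick} proves the claim.

Let $K(M,m)$ be $L$-local. By Lemma~\ref{lem:EM}, $M$ has no $p$-torsion if $m=e$, and is uniquely $p$-divisible if $m>e$. The reduced homology of $\Sigma V$ is $p$-primary and begins in degree $e$, so $\tH^m(\Sigma V;M)=0$ for all values of $m$. Thus $V\in\cQ$ by Lemma~\ref{lem:test}.

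\medskip\noindent
\emph{Step 2: if $n\ge1$ and $e_0\le n+1$, then $S^n\in\cQ$.}
Some $C$ has non-zero reduced rational homology, so some sphere is acyclic by Lemma~\ref{lem:thick}. We have $e_p\le n+1$ for all $p$. Hence, by Lemma~\ref{lem:EM}, if $K(M,n+1)$ is $L$-local then $M$ is torsion-free and $M\otimes\QQ=0$; that is, $M=0$. Now apply Lemma~\ref{lem:test}.

\medskip\noindent
\emph{Step 3: every fibre $F$ of an $L$-equivalence is $Q$-acyclic.}
By Lemma~\ref{lem:sep}, $F$ is $\Sigma S$-acyclic, so $LF$ is a GEM by Theorem~\ref{thm:GEM}(ii). Each map in $\Sigma^2S$ is a cobase change of some $\Sigma C\to*$, so every $L$-equivalence is a $Q$-equivalence. Therefore $QF\simeq QLF$ is a GEM. By Remark~\ref{rem:GEM}, it suffices to show that $\tH^n(F;M)=0$ whenever $K(M,n)$ is $Q$-local and $n\ge1$.

If $e_0\le n+1$, then $M=0$ by Step 2. So assume that $e_0>n+1$. The space $K(N,m)$ is $\Sigma S$-local whenever $K(N,m+1)$ is $L$-local, and in that case $\tH^m(F;N)=0$. Taking $N=\QQ$ shows that $\tH_n(F)$ and $\tH_{n-1}(F)$ are torsion groups. Taking $N=\ZZ/p^\infty$, and using the Bockstein condition, shows that
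\[
\tH_m(F;\ZZ_{(p)})=0\qquad\text{for }m+1<e_p.
\]
We combine this with Step 1 and with Lemma~\ref{lem:EM} for $Q$. If $\tH_n(F)$ has $p$-torsion, then $e_p-1\le n$, so $M$ has no $p$-torsion. If $\tH_{n-1}(F)$ has $p$-torsion, then $e_p-1\le n-1$, so $M$ is uniquely $p$-divisible. Thus $\Hom(\tH_n(F),M)$ and $\Ext(\tH_{n-1}(F),M)$ both vanish, and $\tH^n(F;M)=0$.

\medskip
Step 3 and Lemma~\ref{lem:epi} give $\cW=\Ind\cW_0$.
\end{proof}

\begin{example}
For $n\ge3$ and any non-empty set of primes, the self-maps of $S^n$ of those degrees satisfy the Bockstein condition. So inverting these primes in the homotopy groups of degree $\ge n$ is a localisation of presheaf type. It is not right proper, since the localisation map of $K(\ZZ,n)$ has a fibre that is local and not contractible. The theorem also applies to the double suspension of any map $\Sigma^dV\to V$ with $d>0$ and $V$ a connected finite complex with $p$-primary torsion homology, such as a $v_n$-self-map.

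On the other hand, for every $n\ge1$ the inclusion $S^n\to M(\ZZ/p,n)$ violates the Bockstein condition. So a finitely defined localisation need not be of presheaf type.
\end{example}

\section{Classifying toposes}

\begin{numpar}
Let $\cE$ be the topos of sheaves on a small site. The category $\mathbf{s}\cE$ of simplicial objects has the injective model structure, which is simplicial, proper and combinatorial; its cofibrations are the monomorphisms and its weak equivalences are the local weak equivalences \citep{Jar}. For a finite simplicial set $K$, let $\{K,X\}\in\cE$ be the object of maps $K\to X$, which is a finite limit, and let $K\pitchfork X$ be the cotensor product. A morphism $X\to Y$ has the \textbf{internal lifting property} for $K\to K'$ if
\[
\{K',X\}\longrightarrow\{K,X\}\times_{\{K,Y\}}\{K',Y\}
\]
is an epimorphism. Horn and boundary inclusions give the notions of internal Kan complex and internal trivial Kan fibration.

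We use the following from \citep[\S\S1 and 5]{Low}. A morphism of internal Kan complexes is a local weak equivalence if and only if it satisfies the Dugger--Isaksen condition, which asks that countably many specified morphisms between finite limits of its components be epimorphisms. By Barr's completeness theorem, it follows that internal trivial Kan fibrations between internal Kan complexes are local weak equivalences, and that $K\pitchfork-$ preserves internal Kan complexes and local weak equivalences between them.
\end{numpar}

Let $L$ be finitely defined. It is the localisation at a countable set $S$ of monomorphisms between finite simplicial sets.

\begin{dfn}
An \textbf{internal $L$-equivalence} in $\cE$ is a weak equivalence of the left Bousfield localisation of $\mathbf{s}\cE$ at the morphisms $U\times s$, where $s\in S$ and $U$ is the sheaf associated with a representable presheaf.
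\end{dfn}

Let $J$ consist of the horn inclusions and the pushout products of the members of $S$ with the boundary inclusions. Define $GX$ to be the pushout of
\[
X\longleftarrow\coprod_{(K\to K')\in J}\{K,X\}\times K\longrightarrow\coprod_{(K\to K')\in J}\{K,X\}\times K',
\]
and put $RX=\colim_nG^nX$. The functor $R$ commutes with inverse image functors.

\begin{lem}\label{lem:R}
$RX$ is an internal Kan complex, and a morphism $f$ is an internal $L$-equivalence if and only if $Rf$ is a local weak equivalence.
\end{lem}
\begin{proof}
The functors $\{K,-\}$ preserve sequential colimits, so $RX\to1$ has the internal lifting property for $J$. Hence $RX$ is an internal Kan complex, and $s\pitchfork RX$ is an internal trivial Kan fibration for each $s\in S$.

If $Z$ is injectively fibrant, then $s\pitchfork Z$ is a fibration between fibrant objects. So $Z$ is local if and only if every $s\pitchfork Z$ is a local weak equivalence, that is, a trivial fibration. It follows that $U\times j$ is a trivial cofibration of the localised structure for every object $U$ of $\cE$ and every $j\in J$. Thus $X\to RX$ is an internal $L$-equivalence.

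Let $RX\to Z$ be an injectively fibrant replacement. This is a local weak equivalence between internal Kan complexes, so it is preserved by finite cotensors, and therefore $Z$ is local. Between local objects, internal $L$-equivalences and local weak equivalences coincide.
\end{proof}

Let $\cF$ be a skeleton of the category of strictly finite objects of $\Arr$. The topos $\cB=[\cF,\Set]$ classifies morphisms of simplicial objects. Call a property of such morphisms \textbf{separable} if there is a countable family of morphisms in $\cB$, whose codomains take countable values, such that $f$ has the property precisely when the inverse image functor classifying $f$ makes them all epimorphisms.

\begin{lem}\label{lem:points}
A separable property is classified by a subtopos of $\cB$ with enough points. Two subtoposes of $\cB$ with enough points are equal if they have the same points.
\end{lem}
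\begin{proof}
A morphism $P\to P'$ in $\cB$ becomes an epimorphism precisely when, for each element of $P'$, the sieve on which that element lifts to $P$ becomes a cover. So the property is classified by the sheaves on $\cF^{\mathrm{op}}$ for a topology generated by countably many sieves. The category $\cF^{\mathrm{op}}$ is countable and has finite limits, and such a topos has enough points by Theorem 6.2.4 in \citep{MR}.

For the second claim, a subtopos is determined by the morphisms that its sheafification inverts. If it has enough points, these are the morphisms inverted at all its points.
\end{proof}

We can now justify our terminology. The use of countable completeness follows \citet{Low}; see also \citep{Beke04}.

\begin{thm}\label{thm:topos}
Let $L$ be a finitely defined localisation and let $\cK$ be the full subcategory of $\cF$ spanned by the $L$-equivalences. The following are equivalent:
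\begin{enumerate}[(i)]
\item $L$ is of presheaf type.
\item Internal $L$-equivalences are classified by $[\cK,\Set]$. Thus a morphism of simplicial objects in a Grothendieck topos is an internal $L$-equivalence if and only if it is isomorphic to an inverse image of the tautological morphism in $[\cK,\Set]$.
\item Internal $L$-equivalences are classified by some presheaf topos.
\end{enumerate}
In particular, (ii) holds for every nullification at finite spaces, and for every localisation in Theorem~\ref{thm:susp} that satisfies the Bockstein condition.
\end{thm}
\begin{proof}\bypoints
(i) $\Rightarrow$ (ii). The functor $R$ takes finite simplicial sets to countable ones. So, by Lemma~\ref{lem:R} and the Dugger--Isaksen condition, being an internal $L$-equivalence is a separable property. It is therefore classified by a subtopos of $\cB$ with enough points, and those points form $\cW$. Since $\cK$ is full in $\cF$, the topos $[\cK,\Set]$ is also a subtopos of $\cB$ with enough points. Its points are the filtered colimits of objects of $\cK$, and by Proposition~\ref{prop:tfae} these again form $\cW$. By Lemma~\ref{lem:points}, the two subtoposes are equal.

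(ii) $\Rightarrow$ (iii) is immediate. (iii) $\Rightarrow$ (i) holds because the category of points of a presheaf topos is finitely accessible.
\end{proof}

\begin{cor}
Let $L$ be of presheaf type. A morphism of simplicial objects in a Grothendieck topos is an internal trivial Kan fibration if and only if it is an internal $L$-equivalence and has the internal lifting property for every monomorphism in $\cK$.
\end{cor}
\begin{proof}\bypoints
Both properties are separable, and they agree in $\Set$ by Proposition~\ref{prop:tfae}(iv).
\end{proof}

\section{Counterexamples}

Recall that a group is \textbf{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\ZZ$.

\begin{lem}\label{lem:indicable}
Suppose that $L$ is of presheaf type and that $S^1$ is not acyclic. If $G$ is a non-trivial locally indicable group, then $BG$ is not acyclic.
\end{lem}
\begin{proof}
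A finite acyclic space $A$ is non-empty and retracts onto neither $S^0$ nor $S^1$, since otherwise $S^1$ would be acyclic. So $A$ is connected and $H^1(A;\ZZ)=0$, and every homomorphism $\pi_1A\to G$ is trivial. An essential loop in $BG$ therefore factors through no such $A$. Now use Corollary~\ref{cor:JW}.
\end{proof}

\begin{prop}
The localisation at a non-zero homology theory is never of presheaf type.
\end{prop}
\begin{proof}
We use a group from \citep{BC}. Let $G$ be the union of free groups of ranks $1,2,4,\dots$, in which each generator is the commutator of its own pair of generators at the next stage. It is locally free, hence locally indicable. The space $BG$ is a telescope of wedges of circles along maps that vanish on $H_1$. So it is acyclic for every homology theory, whereas $S^1$ is acyclic for none but the zero theory.
\end{proof}

The next example shows that Theorem~\ref{thm:null} would be false with finite maps in place of finite spaces, and that Theorem~\ref{thm:susp} is false for $k=0$.

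\begin{prop}
There is a finitely defined nullification that satisfies the Bockstein condition and is not of presheaf type.
\end{prop}
\begin{proof}
Let $F$ be Thompson's group. It is finitely presented with abelianisation $\ZZ^2$, its proper quotients are abelian, and its commutator subgroup $F'$ is simple and contains a copy of $F$ \citep[\S\S3 and 4]{CFP}. It is locally indicable: map a finitely generated subgroup to $\ZZ$ by the binary logarithm of the right derivative at the infimum of its support.

Let $X$ be a finite presentation complex for $F$, and let $L$ be the localisation at $S^2\to*$ and at a map $X\to S^1\times S^1$ inducing the abelianisation. Both maps are isomorphisms on integral homology in degrees $\le1$, and the first is not an isomorphism on any $H_2(-;\ZZ/p)$. So the Bockstein condition holds.

The local spaces are the $1$-types for which every homomorphism from $F$ to a fundamental group kills $F'$. Equivalently, no fundamental group contains $F$; equivalently, every homomorphism from $F'$ to a fundamental group is trivial. Thus $L$ is the nullification at $S^2$ and $BF'$. Since $S^1$ is local and $BF'$ is acyclic, Lemma~\ref{lem:indicable} applies.
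\end{proof}

In \S\S2 and 3, the conclusion of Corollary~\ref{cor:JW} was the only obstruction to being of presheaf type. This is not so in general.

\begin{prop}
Let $L$ be the localisation at $S^1\vee S^2\to S^1\times S^2$. Every acyclic space is in $\Ind\cA$, but $L$ is not of presheaf type.
\end{prop}
\begin{proof}
The local spaces are the $2$-types in which $\pi_1$ acts trivially on $\pi_2$. The functor $L$ preserves $\pi_0$ and $\pi_1$, and replaces $\pi_2$ by its coinvariants. So the acyclic spaces are the $2$-connected ones, and the first claim is Proposition~\ref{prop:fibres} for the nullification at $S^3$.

Put $\Lambda=\ZZ[t^{\pm1}]$ and $M=\Lambda[(t-1)^{-1}]$. Let $Y$ be the $2$-type with $\pi_1Y=\langle t\rangle$ and $\pi_2Y=M$. The generator $S^1\to Y$ is an $L$-equivalence. Suppose that it is a filtered colimit of finite $L$-equivalences $A_i\to B_i$. Then $Y$ is the filtered colimit of the finite spaces $Y_i=S^1\sqcup_{A_i}B_i$, and each $S^1\to Y_i$ is an $L$-equivalence. Hence $\pi_1Y_i=\langle t\rangle$, and $N=\pi_2Y_i$ is a finitely generated $\Lambda$-module with $N=(t-1)N$. Such a module is torsion, so it maps trivially to $M$. This contradicts $M\ne0$.
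\end{proof}

Finally, we consider the Joyal model structure, whose fibrant objects are defined by finite lifting conditions. \citet{Cam} showed that a trivial cofibration that is bijective on vertices need not be inner anodyne. His example is finite; the one below cannot even be approximated by finite ones.

\begin{thm}
The weak categorical equivalences do not form a finitely accessible category, so they are not the set-based models of a theory of presheaf type. The Joyal model structure has no set of generating trivial cofibrations between finite simplicial sets.
\end{thm}
\begin{proof}
We construct a trivial cofibration that is not a filtered colimit of strictly finite weak categorical equivalences. The first claim then follows from Lemma~\ref{lem:fp}, as weak categorical equivalences are closed under filtered colimits. The second follows because, in a finitely combinatorial model category, every trivial cofibration is a filtered colimit of trivial cofibrations between finitely presentable objects.\footnote{See Proposition 4.1 and Corollary 3.3 in \citep{RR} for these two facts.}

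We identify categories with their nerves. Let $T$ be the poset with elements $x_n,y_n$ for $n\in\omega$, whose strict inequalities are
\[
x_m<x_n,\qquad x_m<y_n,\qquad y_m<y_n\qquad(m<n).
\]
Let $\pi:T\to\omega$ send $x_n$ and $y_n$ to $n$. Put $X=\omega^\triangleright$ and $Y=\omega\sqcup_TT^\triangleright$, and call the cone points $\infty$. The section $n\mapsto x_n$ of $\pi$ induces a monomorphism $i:X\to Y$, and $\pi$ induces a retraction $r:Y\to X$.

Each poset $\pi^{-1}\{m\mid m\ge n\}$ is directed, so $\pi$ is cofinal. It therefore factors as a right anodyne map $T\to T'$ followed by a trivial Kan fibration $T'\to\omega$, and $T'\sqcup_TT^\triangleright\to(T')^\triangleright$ is inner anodyne.\footnote{See Theorem 4.1.3.1, Corollary 4.1.1.12 and Lemma 2.1.2.3 in \citep{HTT}.} This last map is weakly equivalent to $r$, by left properness and the invariance of joins. So $r$ is a weak categorical equivalence and $i$ is a trivial cofibration.

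In $Y$ there are two edges from $n$ to $\infty$, which we also call $x_n$ and $y_n$. Suppose that a strictly finite weak categorical equivalence $A\to B$ maps to $i$, and that the image of $B$ contains some edge $y_n$. Choose $n$ as large as possible. Then $B$ lands in $Y_n=\omega\sqcup_{T_n}T_n^\triangleright$, where $T_n$ is obtained from $T$ by deleting $y_m$ for $m>n$.

Let $\cC$ be the category obtained from the poset $\omega^\triangleright$ by adding a second arrow $y:n\to\infty$, keeping a single arrow $m\to\infty$ for $m\ne n$. Let $u:Y_n\to\cC$ be given by $r$. Since $y_n$ is maximal in $T_n$, there is also a map $v:Y_n\to\cC$ that sends the edge $y_n$ to $y$ and agrees with $u$ on all other edges. The maps $u$ and $v$ agree on $X$, hence on $A$, but they differ on $B$. However, all isomorphisms in $\cC$ are identities, so restriction along a weak categorical equivalence is bijective on maps to $\cC$. This is a contradiction.

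Thus the edge $y_0$ is not in the image of any strictly finite weak categorical equivalence mapping to $i$.
\end{proof}

\end{document}
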